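\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}

\begin{document}

\title[Non-uniqueness in the Cauchy problem]{Failure of Tychonoff's uniqueness theorem for Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<2$ and $n\ge3$ we construct smooth sign-changing initial values for which the Cauchy problem for Trudinger's equation in $\R^n$ has a continuum of weak solutions, all of polynomial growth.
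\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq:Cauchy}
\begin{cases}
\partial_t\bigl(|u|^{p-2}u\bigr)=\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr)&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^n
\end{cases}
\end{equation}
for the equation of N.~Trudinger \cite{Tr}. When $p=2$, the theorem of A.~Tychonoff \cite{Ty} says that a solution bounded by $Ce^{A|x|^2}$ is determined by its initial values. For general $p$ the explicit solution
\[
(T-t)^{-\frac n{p(p-1)}}\exp\Bigl(\frac{p-1}p\Bigl(\frac{|x|^p}{p(T-t)}\Bigr)^{\frac1{p-1}}\Bigr)
\]
points to the class
\begin{equation}\label{eq:Tychonoff}
|u(x,t)|\le C\exp\bigl(A|x|^{\frac p{p-1}}\bigr).
\end{equation}
This is the rate of growth in the existence theory of K.~Ishige \cite{I}. Comparison with multiples of the explicit solution shows that in this class $u_0=0$ forces $u=0$; see \cite{BM} for related maximum principles. That does not settle uniqueness, since the difference of two solutions need not be a solution.

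In bounded domains, F.~Otto \cite{O} proved uniqueness for time-independent lateral values. R.~Anttila, P.~Lindqvist and M.~Parviainen \cite{ALP} obtained it for sign-changing solutions with time-dependent $C^2$ data and $p\ge2$. Anttila and Parviainen \cite{AP} then reached all $p>1$ and suitably H\"older continuous data. Non-negative solutions are treated in \cite{LL,LPS}. In the whole space, P.~S\"urig \cite{S} has an existence and uniqueness theorem for bounded integrable data. For the fast diffusion equation \cite{HP}, and for non-negative solutions of the singular $p$-Laplace evolution \cite{DH}, the uniqueness theorems need no restriction on growth at all. We know of no earlier result on the uniqueness of sign-changing solutions of \eqref{eq:Cauchy} with growing data when $p\ne2$.

Our main result, Theorem~\ref{thm:Main}, shows that uniqueness fails far inside the class \eqref{eq:Tychonoff}. \emph{If $1<p<2$ and $n\ge3$, there is a function $u_0\in C^\infty(\R^n)$ for which \eqref{eq:Cauchy} has a continuum of weak solutions satisfying}
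\begin{equation}\label{eq:growth}
|u(x,t)|\le Ce^{Ct}(1+|x|)^\sigma .
\end{equation}
Here $\sigma$ and $C$ depend only on $p$. Thus the uniqueness theorems of \cite{O,ALP,AP} have no counterpart of Tychonoff type in this range, even for smooth data. By Corollary~\ref{cor:comparison}, the comparison principle fails too, even when the initial values are strictly ordered.

The initial values are odd in $x_3$, so that there is an odd solution. We produce other solutions by bringing in positive mass from infinity. The function $u_0$ is built from long thin pieces, which we call \emph{wires}. A wire does two things in succession.
\begin{enumerate}
\item It \emph{conducts}. Near its axis it is a positive constant plus a $p$-harmonic function with a critical point of high order. There $|\nabla u|^{p-2}$ is very large, and mass travels a distance $D$ at the cost of only a power of $D$.
\item It \emph{disappears}. Positive and negative wires alternate with a short period and cancel each other, while the transmitted mass remains.
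\end{enumerate}
The remaining mass feeds the next wire, which is shorter, slower and closer to the origin. An infinite chain is traversed in finite time.

The method needs $p<2$ and three space dimensions. It does not decide the cases $p>2$ or $n\le2$, nor the case of bounded solutions, and we have not tried to optimize $\sigma$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1<p<2$ and $p'=p/(p-1)$. The constants $c,C>0$ depend only on $p$, and $\|\cdot\|_1$ is the $L^1$ norm in space. We write
\begin{gather*}
b(z)=|z|^{p-2}z,\qquad a(\xi)=|\xi|^{p-2}\xi,\\
M(\xi,\xi')=\langle a(\xi)-a(\xi'),\xi-\xi'\rangle .
\end{gather*}
We have $|b(z)-b(w)|\le2|z-w|^{p-1}$. It is well known that $|a(\xi)-a(\xi')|$ is comparable to $(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|$, and that $M=M(\xi,\xi')$ is comparable to $(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2$. Consequently
\begin{gather}
|a(\xi)-a(\xi')|^2\le C|\xi'|^{p-2}M,\qquad |a(\xi)-a(\xi')|^{p'}\le CM,\label{eq:vector1}\\
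|\xi-\xi'|^p\le C\bigl(M+|\xi'|^p\bigr).\label{eq:vector2}
\end{gather}

\begin{definition}
A function $u\in C(\R^n\times[0,\infty))$ is a \emph{weak solution} of \eqref{eq:Cauchy} if $u(\cdot,0)=u_0$, if $\nabla u\in L^p(B\times(0,T))$ for every ball $B$ and every $T$, and if
\[
\iint\bigl(-b(u)\,\partial_t\varphi+\langle a(\nabla u),\nabla\varphi\rangle\bigr)\dx\dt=0
\]
for all $\varphi\in C_0^\infty(\R^n\times(0,\infty))$.
\end{definition}

It suffices to treat $n=3$, since the other variables can be added as dummies. We write $x=(\bar x,x_3)$ with $\bar x=(x_1,x_2)$. Until the final limit procedure we work on a flat torus
\[
\X=(\R/L\Z)^2\times(\R/\Z),
\]
and no estimate will depend on $L$. On $\X$, solutions, subsolutions and supersolutions are taken to be bounded on finite time intervals, with $u\in L^p(0,T;W^{1,p}(\X))$ and $b(u)\in C([0,T];L^1(\X))$. We use three known facts.

\medskip
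\noindent\textbf{Well-posedness.} For every $m\in L^\infty(\X)$ there is exactly one solution with $b(u(0))=m$. We write $S_tm=b(u(t))$. If $u_1$ is a subsolution and $u_2$ a supersolution, then
\begin{equation}\label{eq:contraction}
t\mapsto\bigl\|\bigl(b(u_1(t))-b(u_2(t))\bigr)^+\bigr\|_1\quad\text{is non-increasing.}
\end{equation}
Existence follows by time discretization as in \cite{AL}. The contraction \eqref{eq:contraction} is Otto's theorem \cite{O}, based on the doubling of variables of S.~Kru\v zkov \cite{Kz}. The proof in \cite[Section 3]{ALP} applies on $\X$, because the lateral values serve there only to make the test functions admissible. Thus $S_t$ preserves order and is a contraction in $L^1$. It also preserves the mass $\int m\dx$. By uniqueness it commutes with the isometries of $\X$ and with multiplication by real constants.

\medskip
\noindent\textbf{Chain rule.} Let $\theta(z)=z$ or $\theta(z)=\min\{z,0\}$, and put
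\[
q(z,w)=\int_w^z\theta(s-w)\,b'(s)\,\mathrm ds .
\]
This is comparable to $(|z|+|w|)^{p-2}\theta(z-w)^2$; see \cite[Lemma 2.2]{BDL}. Suppose that $\partial_tb(u)=\dv\Xi$ with $\Xi\in L^{p'}$, and that $V$ and $\eta\ge0$ are Lipschitz functions of $x$. Then, in integrated form,
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\int q(u,V)\,\eta\dx=-\int\bigl\langle\Xi,\nabla\bigl(\theta(u-V)\eta\bigr)\bigr\rangle\dx .
\end{equation}
This follows from forward and backward Steklov averages; see \cite{AL,O} and \cite[Lemma 3.3]{ALP}.

\medskip
\noindent\textbf{Continuity.} By \cite[Theorem 1.1]{BDL}, bounded solutions are locally H\"older continuous. The exponent depends only on $p$, and the constant only on $p$, on $\sup|u|$ and on the distance to the parabolic boundary. By \cite[Theorem 1.2]{BDL}, they are locally continuous up to $t=0$ if the initial values are continuous. The modulus then depends also on that of the initial values.

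\medskip
We need four auxiliary estimates. The first is a weighted energy estimate of the kind that is classical for linear equations \cite{Ar}.

\begin{lemma}\label{lem:weight}
Let $u$ be a solution on $\X$, let $|\nabla\psi|\le\lambda$, and put $I(t)=\int|u(t)|^pe^\psi\dx$. Then
\begin{equation}\label{eq:weight}
(p-1)I'+\int|\nabla u|^pe^\psi\dx\le\lambda^pI .
\end{equation}
In particular, $I(T)+\int_0^T\!\!\int|\nabla u|^pe^\psi\dx\dt\le Ce^{C\lambda^pT}I(0)$.
\end{lemma}

\begin{proof}
Take $\theta(z)=z$, $V=0$ and $\eta=e^\psi$ in \eqref{eq:chain}. Then $q=|u|^p/p'$, and
$\lambda|\nabla u|^{p-1}|u|\le|\nabla u|^p/p'+\lambda^p|u|^p/p$ gives \eqref{eq:weight}.
\end{proof}

Next, data with separated supports evolve almost independently. We combine order and conservation of mass in the manner of Crandall and Tartar \cite{CT}. Let $E_s$ denote the closed $s$-neighbourhood of a set $E$.

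\begin{lemma}\label{lem:separate}
Let $m_1,m_2\in L^\infty(\X)$, with $m_1=0$ outside a compact set $E$ and $m_2=0$ on $E_{3s}$. For all $\lambda,T>0$,
\[
\|S_T(m_1+m_2)-S_Tm_1-S_Tm_2\|_1\le C\delta,
\]
where
\[
\delta=\frac{(T|E_{2s}|)^{1/p}}s\Bigl(e^{C\lambda^pT-\lambda s}\int\bigl(|m_1|^{p'}+|m_2|^{p'}\bigr)\dx\Bigr)^{1/p'}.
\]
\end{lemma}

\begin{proof}
Choose $0\le\phi\le1$ with $\phi=1$ on $E_s$, $\phi=0$ outside $E_{2s}$ and $|\nabla\phi|\le1/s$. The weight $\psi=\lambda\dist(\cdot,E\cup(\X\setminus E_{3s}))$ is at least $\lambda s$ on $E_{2s}\setminus E_s$. Call $m$ admissible if $|m|\le|m_1|+|m_2|$. For such $m$, testing the equation with $\phi$ and using Lemma~\ref{lem:weight} gives
\[
\Bigl|\int\phi\,(S_Tm-m)\dx\Bigr|\le\int_0^T\!\!\!\int|\nabla u|^{p-1}|\nabla\phi|\dx\dt\le C\delta .
\]
Suppose that $m$ and $\tilde m$ are admissible and agree where $\phi>0$. Then $m^*=\max\{m,\tilde m\}$ is admissible, and
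\[
\int\phi\,|S_Tm-S_T\tilde m|\dx\le\int\phi\,(2S_Tm^*-S_Tm-S_T\tilde m)\dx\le C\delta .
\]
The same holds with $1-\phi$ in place of $\phi$. Apply this with $\phi$ to the pairs $(m_1+m_2,m_1)$ and $(m_2,0)$, and with $1-\phi$ to the pairs $(m_1+m_2,m_2)$ and $(m_1,0)$. Adding the four estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:short}
If $U$ is Lipschitz and vanishes outside $E\subset\X$, then
\[
\|S_tb(U)-b(U)\|_1\le C|E|^{1/p}\Bigl(t\int|\nabla U|^p\dx\Bigr)^{1/p'}.
\]
\end{lemma}

\begin{proof}
With $\theta(z)=z$, $V=U$ and $\eta=1$, formula \eqref{eq:chain} and Young's inequality give $\int q(u(t),U)\dx\le t\int|\nabla U|^p\dx$. Since $q(z,w)\ge c|b(z)-b(w)|^{p'}$, H\"older's inequality bounds the integral over $E$ as claimed. Finally, $\|b(u(t))\|_1\le\|b(U)\|_1$ implies
\[
\int_{\X\setminus E}|b(u(t))|\dx\le\int_E|b(u(t))-b(U)|\dx .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sub}
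There is $\nu=\nu(p)>0$ such that
\[
W(x,t)=t^{-\nu/p}\Bigl(\bigl(1-(|x|^p/t)^{\frac1{p-1}}\bigr)^+\Bigr)^{p'}
\]
is a subsolution in $\R^3\times(0,\infty)$.
\end{lemma}

\begin{proof}
Put $\omega=\bigl(1-(|x|^p/t)^{1/(p-1)}\bigr)^+$ and $c_0=(p')^{2(p-1)}>1$. The flux $a(\nabla W)=-c_0t^{-\nu/p'-1}\omega x$ and the function $b(W)=t^{-\nu/p'}\omega^p$ are locally Lipschitz. Where $\omega>0$,
\begin{align*}
t^{\nu/p'+1}\bigl(\partial_tb(W)-\dv a(\nabla W)\bigr)
&=-\frac\nu{p'}\omega^p+p'(1-\omega)(\omega^{p-1}-c_0)+3c_0\omega\\
&\le-\frac\nu{p'}\omega^p-p'(c_0-1)(1-\omega)+3c_0\omega .
\end{align*}
The last expression is negative for all $\omega\in[0,1]$ if $\nu$ is large.
\end{proof}

\section{Transmission along a wire}\label{sec:wire}

Near a positive constant, Trudinger's equation resembles the singular $p$-Laplace evolution, whose solutions have polynomial tails. We want such tails in a thin tube, so that a tube of the opposite sign can be placed next to it. To keep the inside of the tube flat, we surround it by a steady oscillation.

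We use the separable solutions of I.~Krol' \cite{Kr}, as stated in \cite[Theorem 4.1]{BV}. For each integer $j\ge1$ there is a non-zero $p$-harmonic function $h=\varrho^\alpha f(\vartheta)$ in the plane. Here $(\varrho,\vartheta)$ are polar coordinates, $f$ is smooth with antiperiod $\pi/j$, and $\alpha\ge1$ is the larger root of
\[
(2j-1)\alpha^2-\frac{pj^2+(p-2)(2j-1)}{p-1}\,\alpha+j^2=0 .
\]
In particular $\alpha\to\infty$ as $j\to\infty$. Where $(f,f')\ne(0,0)$, the equation bounds $|f''|$ by a constant times $|f|+|f'|$. By Gronwall's lemma $(f,f')$ never vanishes, so $\nabla h\neq0$ away from the origin.

Let $D$ be large, depending only on $p$. Define $\tau$, $T$, $R$, $\eps$ and $\Lambda$ by
\begin{equation}\label{eq:parameters}
\begin{gathered}
\tau=1/D,\qquad T=\log^2D,\\
R^{p-1}=D^{p+2},\qquad\eps^{p-2}=RD^{p+3},\qquad\Lambda^{p-1}=D^3\eps^{-2}.
\end{gathered}
\end{equation}
Thus $R$, $1/\eps$ and $\Lambda$ are fixed positive powers of $D$, and $4D\le2R\le\Lambda$. Fix $h$, independently of $D$, with $\alpha$ so large that $D^{3-\alpha}\le\eps$. Normalize it so that $|h|\le1/2$ in the unit disc.

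Let $y=(x_2,x_3)$ be the variable in the cross-section, let $y_0=(0,1/4)$, and let $\Delta_s$ be the disc $|y-y_0|<s$. The function
\[
V(x)=1+h(y-y_0)
\]
is $p$-harmonic, with $1/2\le V\le3/2$ for $y\in\Delta_{1/5}$. Moreover,
\begin{equation}\label{eq:V}
|\nabla V|\le C\eps D^{-2}\ \text{ in }\Delta_{1/D},\qquad|\nabla V|\ge c\ \text{ in }\Delta_{1/6}\setminus\Delta_{1/8}.
\end{equation}
Assume $L\ge20\Lambda$. Multiplying $V$ by cut-off functions and reflecting, we obtain the \emph{wire} $g$. It is a function on $\X$ with the following properties:
\begin{itemize}
\item $g=V$ on $[-2\Lambda,2\Lambda]\times\Delta_{1/6}$;
\item $g$ is even in $x_1$ and odd in $x_3$;
\item $|g|\le2$ and $|\nabla g|\le C$;
\item $g$ is supported in the interior of $\mathcal R=\{|x_1|\le3\Lambda,\ |x_2|\le1\}$.
\end{itemize}

\begin{theorem}[\textsf{Transmission}]\label{thm:wire}
There is $\mu=\mu(p)>0$ such that the following holds for all large $D$. Let $0<r\le1/D$ and $|x_{\rm in}-(D,y_0)|\le1/D$. Let $F\ge0$ be bounded, with
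\[
F\ge b(D^\mu r^{-\nu})\quad\text{in }B(x_{\rm in},r).
\]
Then there is a point $x_{\rm out}\in[-4\Lambda,0]\times[-2\log^3D,2\log^3D]\times(\R/\Z)$ such that
\[
S_T(b(g)+F)\ge b(D^{-\mu})\,\one_{B(x_{\rm out},D^{-\mu})}-|S_Tb(g)| .
\]
Furthermore, $\|S_Tb(g)\|_1\le C\Lambda e^{-T/p'}$.
\end{theorem}

The last bound is smaller than every power of $1/D$. In the rest of this section $v$ and $u$ are the solutions with
\[
b(v(0))=b(g),\qquad b(u(0))=b(g)+F .
\]
Then $|v|\le2$ and $u\ge v$. Also $v$ is even in $x_1$ and odd in $x_3$.

The basic estimate is a Caccioppoli inequality relative to $V$. The cut-off across the wire costs a quadratic term, and the cut-off along the wire costs a $p$-th power. Let $\chi=\chi(x_1)$ and $\zeta=\zeta(y)$ be cut-off functions with values in $[0,1]$. Assume that $\zeta$ is supported in $\Delta_{1/6}$, that $\zeta=1$ in $\Delta_{1/8}$, and that $|\nabla\zeta|\le C$. Put $\eta=\chi^2\zeta^N$, where $N\ge3$ depends only on $p$.

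\begin{lemma}[\textsf{Key lemma}]\label{lem:key}
Consider either of the two choices
\begin{align*}
&U=v,&&w=v-V,&&\mathcal E=\textstyle\int q(v,V)\eta\dx;\\
&U=u,&&w=\min\{u-V-4\eps,0\},&&\mathcal E=\textstyle\int q(u,V+4\eps)\eta\dx,
\end{align*}
with the corresponding $\theta$. Then $\mathcal E$ is comparable to $\int w^2\eta\dx$, and
\[
\mathcal E'+\frac12\int_{\{w\ne0\}}\!M(\nabla U,\nabla V)\,\eta\dx
\le C\int\bigl(w^2\chi^2\zeta^{N-2}+|w|^p|\chi'|^p\zeta^N\bigr)\dx .
\]
\end{lemma}

\begin{proof}
Where $w\eta\ne0$ we have $|U|\le2$, while $V$ and $V+4\eps$ lie in $[1/2,2]$. This gives the comparability. By \eqref{eq:chain} and the $p$-harmonicity of $V$,
\[
\mathcal E'+\int_{\{w\ne0\}}M\eta\dx\le\int|a(\nabla U)-a(\nabla V)|\,|w|\,|\nabla\eta|\dx,
\]
where $M=M(\nabla U,\nabla V)$. We have $|\nabla V|\ge c$ where $\nabla\zeta\ne0$. By the two inequalities in \eqref{eq:vector1}, the last integrand is therefore at most
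\[
CM^{1/2}|w|\chi^2\zeta^{N-1}+CM^{1/p'}|w|\chi|\chi'|\zeta^N .
\]
Young's inequality and $\chi^{p'}\le\chi^2$ finish the proof.
\end{proof}

First we show that without a source the middle of the wire stays almost at rest.

\begin{proposition}\label{prop:rest}
For $0\le t\le2\tau$,
\[
\int_{[-\Lambda,\Lambda]\times\Delta_{1/7}}|v(t)-V|^2\dx\le C\eps^2D^{-3}.
\]
\end{proposition}

\begin{proof}
Use the first choice in Lemma~\ref{lem:key}, with $\zeta=1$ in $\Delta_{1/7}$. Let $\chi=1$ on $[-\Lambda,\Lambda]$, with support in $[-2\Lambda,2\Lambda]$ and $|\chi'|\le C/\Lambda$. Then $\mathcal E(0)=0$ and $|w|\le4$. Choose $N=N(p)$ so that $\tau^{(N-2)/2}\le\Lambda^{-p}$. Distinguishing the cases $\zeta^2\ge\tau$ and $\zeta^2<\tau$, we get $\zeta^{N-2}\le\zeta^N/\tau+\Lambda^{-p}$. Hence
\[
\mathcal E'\le C\mathcal E/\tau+C\Lambda^{1-p}.
\]
Gronwall's lemma gives $\mathcal E(t)\le C\Lambda^{1-p}=C\eps^2D^{-3}$ for $t\le2\tau$.
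\end{proof}

With the source present, the solution rises along the whole axis, as far as $x_1=0$.

\begin{proposition}\label{prop:arrive}
If $\mu$ is large, depending only on $p$, there are a time $t_*\in(\tau,2\tau)$ and a set $Z\subset[-1,1]\times\Delta_{1/D}$ with the following properties. The set $Z$ is symmetric under $x_1\mapsto-x_1$, it has measure $|Z|\ge D^{-2}$, and
\[
v(t_*)+2\eps\le\min\{u(t_*),2\}\quad\text{on }Z .
\]
\end{proposition}

\begin{proof}
Let $w=\min\{u-V-4\eps,0\}$ and $\tau<t<2\tau$. We show that $w$ vanishes somewhere on most lines near the axis, and that it varies little along most of them.

\emph{Step 1: the source.} Let $B^*$ be the ball with centre $(D,y_0)$ and radius $\tau^{1/p}/4$. It lies within the distance $\tau^{1/p}/2$ from $x_{\rm in}$. The subsolution $D^\mu W(x-x_{\rm in},t+r^p)$ of Lemma~\ref{lem:sub} has support of radius less than $1/2$ for $t\le 2\tau$, so it may be used on $\X$. Comparison gives $S_tF\ge b(cD^\mu)$ in $B^*$. On the other hand,
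\[
\|b(u(t))-S_tF\|_1\le\|b(g)\|_1\le C\Lambda .
\]
If $\mu$ is large, it follows that $|\{x\in B^*:u(x,t)<2\}|\le D^{-4}$. For $y\in\Delta_{1/D}$ the line $\R\times\{y\}$ meets $B^*$ in a segment of length at least $1/D$. Also $w=0$ where $u\ge2$. Hence $w(\cdot,y,t)$ vanishes somewhere in $[-2D,2D]$ for all $y\in\Delta_{1/D}$ outside a set of measure $D^{-3}$.

\emph{Step 2: the oscillation along lines.} Use the second choice in Lemma~\ref{lem:key}, with $N=3$ and with $\zeta$ supported in $\Delta_{1/7}$. Let $\chi=1$ on $[-R,R]$, with support in $[-2R,2R]$ and $|\chi'|\le C/R$. Since $u\ge v$, we have $|w|\le4\eps+|v-V|$. By Proposition~\ref{prop:rest} and H\"older's inequality, the integrals of $w^2$ and $|w|^p$ over the support of $\eta$ are at most $C\eps^2R$ and $C\eps^pR$. Thus
\[
\int_\tau^{2\tau}\!\!\!\int_{\{w<0\}}M(\nabla u,\nabla V)\,\eta\dx\dt\le C\eps^2R+C\tau\eps^pR^{1-p}.
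\]
Let $O(y,t)$ be the oscillation of $w(\cdot,y,t)$ over $[-2D,2D]$. For almost every $y\in\Delta_{1/D}$ and $t$, \eqref{eq:vector2} and \eqref{eq:V} yield
\begin{align*}
O(y,t)^p&\le(4D)^{p-1}\int_{-2D}^{2D}|\partial_1w|^p\,\mathrm dx_1\\
&\le CD^{p-1}\int_{-2D}^{2D}\one_{\{w<0\}}M(\nabla u,\nabla V)\,\mathrm dx_1+C\eps^pD^{-p}.
\end{align*}
The set $\Delta_{1/D}\times(\tau,2\tau)$ has measure $\pi D^{-3}$. By \eqref{eq:parameters}, the mean value of $O^p$ over it is at most
\[
C\eps^p\bigl(\eps^{2-p}RD^{p+2}+D^{p+1}R^{1-p}+D^{-p}\bigr)\le C\eps^p/D .
\]
So there is $t_*\in(\tau,2\tau)$ such that $O(y,t_*)\le\eps$ for all $y\in\Delta_{1/D}$ outside a set of measure $CD^{-3}$.

\emph{Step 3: conclusion.} The two steps give a set $Y\subset\Delta_{1/D}$ with $|Y|\ge D^{-2}$ such that $w(t_*)\ge-\eps$ on $[-1,1]\times Y$. This means that $u(t_*)\ge V+3\eps$ there. Let $Z$ be the part of $[-1,1]\times Y$ where $v(t_*)\le V+\eps$. It is symmetric because $v$ is even in $x_1$. By Proposition~\ref{prop:rest}, the part removed has measure at most $CD^{-3}$.
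\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wire}]
We use Lemma~\ref{lem:weight} with $\psi=\dist(\cdot,\mathcal R)$ and $\lambda=1$. Note that $\psi$ does not depend on $x_3$, and that $\int e^{-(p-1)\psi}\dx\le C\Lambda$.

The solution $v$ vanishes for $x_3=0$ and has period $1$ in $x_3$. Poincar\'e's inequality gives $\int|\nabla v|^pe^\psi\dx\ge2^pI$, and \eqref{eq:weight} implies $I'\le-I$. Hence $I(t)\le C\Lambda e^{-t}$, and
\[
\|b(v(T))\|_1\le I(T)^{1/p'}\Bigl(\int e^{-(p-1)\psi}\dx\Bigr)^{1/p}\le C\Lambda e^{-T/p'}.
\]
This is the last assertion of the theorem.

For $t\ge t_*$, let $\tilde u$ be the solution with $\tilde u(t_*)=v(t_*)+2\eps\one_Z$. It is even in $x_1$, and $|\tilde u|\le2$ and $\tilde u\le u$. Since $\int b(v)\dx=0$ and $b'\ge c$ on $[-2,2]$, its mass satisfies
\[
\int b(\tilde u(T))\dx=\int b(\tilde u(t_*))\dx\ge c\eps D^{-2}.
\]
Put $s=\log^3D$. Lemma~\ref{lem:weight} gives $\int|\tilde u(T)|^pe^\psi\dx\le C\Lambda e^{CT}$. By H\"older's inequality,
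\[
\int_{\{\psi>s\}}|b(\tilde u(T))|\dx\le C\Lambda e^{CT-cs},
\]
which is smaller than every power of $1/D$. By symmetry, the set $\{\psi\le s,\ x_1\le0\}$ then carries mass at least $c\eps D^{-2}$. Its measure is at most $C\Lambda s$, so it contains a point $x_{\rm out}$ with $\tilde u(x_{\rm out},T)\ge D^{-C}$.

Since $|\tilde u|\le2$ and $T-t_*\ge1$, the function $\tilde u(\cdot,T)$ is H\"older continuous with constants depending only on $p$. After increasing $\mu$, we get $u(T)\ge\tilde u(T)\ge D^{-\mu}$ in $B(x_{\rm out},D^{-\mu})$. Outside this ball we use $b(u)\ge b(v)\ge-|b(v)|$.
\end{proof}

\section{Proof of the non-uniqueness}\label{sec:main}

We now connect infinitely many wires and prove the main result.

\begin{theorem}\label{thm:Main}
Let $1<p<2$ and $n\ge3$. There are constants $\sigma$ and $C$, depending only on $p$, and a function $u_0\in C^\infty(\R^n)$ such that the Cauchy problem \eqref{eq:Cauchy} has a continuum of weak solutions with
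\[
|u(x,t)|\le Ce^{Ct}(1+|x|)^\sigma .
\]
Their restrictions to $\R^n\times(0,1)$ are pairwise different.
\end{theorem}

We choose three constants, in this order. First fix $\gamma$ with
\begin{equation}\label{eq:gamma}
\gamma/2\ge2\mu+\nu(\mu+1),\qquad(p-1)(\gamma-\mu)\ge3\mu+1 .
\end{equation}
Then take a large integer $\kappa\ge3$, and finally a large integer $N_1$. All three depend only on $p$. For $k\ge1$ put
\[
N_{k+1}=N_k^\kappa,\qquad D_k=N_k^2,\qquad A_k=D_k^\gamma,\qquad T_k=N_k^{-p}\log^2D_k .
\]
Let $g_k$ and $\Lambda_k$ be the objects of Section~\ref{sec:wire} for $D=D_k$. We may assume that $4\Lambda_k\le N_{k+1}$, that $T_k\le1/N_k$, and that $t_\infty=\sum_kT_k<1$. Let $\e_k=(1,0)$ for odd $k$ and $\e_k=(0,1)$ for even $k$.

For $k\ge0$, a \emph{$k$-source at} $z\in\R^2$ is a function $b(A_{k+1}D_{k+1}^{-\mu})\one_B$. Here $B$ is the union of the balls with radius $D_{k+1}^{-\mu}/N_{k+1}$ and centres $(z,z'+j/N_{k+1})$, $j\in\Z$, for some $z'\in\R$. By \eqref{eq:gamma}, a $0$-source has mass at least $1$.

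Fix $K\ge1$ and work on the torus $\X$ with $L=20\Lambda_K$. Start from any $K$-source $F_K$. Suppose that $1\le k\le K$ and that a $k$-source $F_k$ at $z_k$ has been found. Define
\begin{gather*}
\Phi_k(x)=\bigl(D_k+N_k\langle\bar x-z_k,\e_k\rangle,\ N_k\langle\bar x-z_k,\e_{k+1}\rangle,\ N_kx_3\bigr),\\
G_k=A_k\,g_k\circ\Phi_k .
\end{gather*}
Both $G_k$ and $F_k$ have period $1/N_k$ in $x_3$. They are supported in the preimage $\mathcal R_k$ of $\mathcal R$ under $\Phi_k$.

The equation is invariant under $u\mapsto A_ku(\Phi_k(x),N_k^pt)$. We check that Theorem~\ref{thm:wire} applies in the new variables. The balls of $F_k$ have spacing $N_k/N_{k+1}\le1/D_k$, so one of the centres can serve as $x_{\rm in}$. Their radius $r$ satisfies $D_{k+1}^{-\mu-1}\le r\le1/D_k$. The height of the source is admissible, because by \eqref{eq:gamma}
\[
A_{k+1}D_{k+1}^{-\mu}/A_k\ge D_{k+1}^{\gamma/2-\mu}\ge D_k^\mu r^{-\nu}.
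\]
The theorem therefore produces a $(k-1)$-source $F_{k-1}$ at a point $z_{k-1}$ such that
\begin{equation}\label{eq:stage}
\bigl\|\bigl(F_{k-1}-S_{T_k}(b(G_k)+F_k)\bigr)^+\bigr\|_1\le CA_k^{p-1}\Lambda_k\,e^{-(\log^2D_k)/p'}
\end{equation}
and
\begin{equation}\label{eq:position}
N_k\le\langle z_k-z_{k-1},\e_k\rangle\le5\Lambda_k/N_k,\qquad|\langle z_k-z_{k-1},\e_{k+1}\rangle|\le1 .
\end{equation}
We continue down to $F_0$, and then translate horizontally so that $z_0=0$. Put
\[
U_0=0,\qquad U_k=G_1+\dots+G_k .
\]
These functions are odd in $x_3$. The points $z_k$ may depend on $K$, but the following estimates do not.

Each wire is perpendicular to the preceding one. This keeps it away from the origin.

\begin{lemma}\label{lem:geometry}
We have $|\bar x|\le2\Lambda_k$ on $\mathcal R_k$, and $|\bar x|\ge N_{k-1}/2$ on $\mathcal R_k$ if $k\ge2$. On the support of $F_K$ we have $|\bar x|\ge N_K/2$. Consequently, with $\sigma=2\gamma\kappa$,
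\begin{equation}\label{eq:data}
\sum_{k=1}^K2A_k\one_{\mathcal R_k}+b^{-1}(F_K)\le C(1+|\bar x|)^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:position}, $|z_k|\le\Lambda_k\le N_{k+1}/4$. This gives the upper bound on $\mathcal R_k$. It also gives $\langle z_k,\e_k\rangle\ge N_k-|z_{k-1}|\ge3N_k/4$, and hence the bound on the support of $F_K$. For $k\ge2$ the direction $\e_{k-1}=\e_{k+1}$ is transversal to $\mathcal R_k$. Thus on $\mathcal R_k$
\[
\langle\bar x,\e_{k-1}\rangle\ge\langle z_k,\e_{k-1}\rangle-1\ge\langle z_{k-1},\e_{k-1}\rangle-2\ge N_{k-1}/2 .
\]
Now \eqref{eq:data} follows from $A_k=N_{k-1}^\sigma$ and $A_1+\dots+A_k\le2A_k$.
\end{proof}

While the $k$-th wire acts, the slower wires hardly change.

\begin{proposition}\label{prop:step}
If $\kappa$ and then $N_1$ are large enough, then for $1\le k\le K$
\[
\bigl\|\bigl(b(U_{k-1})+F_{k-1}-S_{T_k}(b(U_k)+F_k)\bigr)^+\bigr\|_1\le N_k^{-1/(2p')}.
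\]
\end{proposition}

\begin{proof}
Call a quantity negligible if it decays faster than every power of $1/N_k$ when $\kappa$ is fixed. The right-hand side of \eqref{eq:stage} is negligible, and this proves the case $k=1$.

Let $k\ge2$. The functions $U_{k-1}$ and $\nabla U_{k-1}$, and the diameter of their support, are bounded by $N_{k-1}^C$. Here and in the rest of this proof the exponents $C$ do not depend on $\kappa$. Put $s=(\log^3D_k)/N_k$, let $E'$ be the $3s$-neighbourhood of $\mathcal R_k$, and set
\[
m_1=b(G_k)+F_k,\qquad m_2=b(U_{k-1})\one_{\X\setminus E'} .
\]
The set $E'$ lies in a slab of width $8s$, and $|b(U_k)-b(G_k)|\le2|U_{k-1}|^{p-1}$. Therefore
\[
\|b(U_k)+F_k-m_1-m_2\|_1+\|b(U_{k-1})-m_2\|_1\le N_{k-1}^C\,s .
\]
Apply Lemma~\ref{lem:separate} with $E=\mathcal R_k$, $\lambda=N_k$ and $T=T_k$. The exponential factor is $\exp(C\log^2D_k-\log^3D_k)$, and the other factors are bounded by powers of $N_k$. Hence
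\[
\|S_{T_k}(m_1+m_2)-S_{T_k}m_1-S_{T_k}m_2\|_1
\]
is negligible. By Lemma~\ref{lem:short},
\[
\|S_{T_k}b(U_{k-1})-b(U_{k-1})\|_1\le N_{k-1}^C\,T_k^{1/p'} .
\]
Both $s$ and $T_k^{1/p'}$ are at most $N_k^{-1/p'}$. By the contraction property, the $L^1$ distance between
\[
S_{T_k}(b(U_k)+F_k)\qquad\text{and}\qquad b(U_{k-1})+S_{T_k}m_1
\]
is thus at most $N_{k-1}^CN_k^{-1/p'}$ plus a negligible term. We take $\kappa\ge4p'C$ and use \eqref{eq:stage} to conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
\emph{Step 1: the mass reaches the origin.} Let $t_K=T_1+\dots+T_K$. Proposition~\ref{prop:step} and \eqref{eq:contraction} give, for large $N_1$,
\[
\bigl\|\bigl(F_0-S_{t_K}(b(U_K)+F_K)\bigr)^+\bigr\|_1\le\sum_{k\ge1}N_k^{-1/(2p')}\le\frac14 .
\]
Replace each $g_k$ by a radial mollification at a scale depending only on $k$ and $p$. Denote the resulting functions by $\widehat G_k$ and $\widehat U_K$. If the scales are small enough, then $\widehat G_k$ is supported in $\mathcal R_k$ and
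\[
\|b(\widehat U_K)-b(U_K)\|_1\le2\sum_k\int|\widehat G_k-G_k|^{p-1}\dx\le\frac14 .
\]
Moreover $|\widehat G_k|\le2A_k$, and $\widehat G_k$ is odd in $x_3$.

For $0\le\lambda\le1$ let $u_{K,\lambda}$ be the solution with $b(u_{K,\lambda}(0))=b(\widehat U_K)+\lambda F_K$. Consider the functional
\[
J(u,t)=\int_{\{|\bar x|<1,\ |x_3|<1/2\}}b(u(x,t))\dx .
\]
The solution $u_{K,0}$ is odd in $x_3$, so $J(u_{K,0},t_K)=0$. The source $F_0$ is supported in $|\bar x|<1$ and has mass at least $1$, so $J(u_{K,1},t_K)\ge1/2$. By the contraction property, $J(u_{K,\lambda},t_K)$ is continuous in $\lambda$. For each $\beta\in[0,1/2]$ we can therefore select a solution $u_K=u_{K,\lambda}$ with
\begin{equation}\label{eq:J}
J(u_K,t_K)=\beta .
\end{equation}

\emph{Step 2: the initial values.} For each $k$ the point $z_k$ stays in a compact set as $K$ varies. We pass to a subsequence, independent of $\beta$, along which all the $z_k$ converge. Regard the functions on $\X$ as periodic functions on $\R^3$. By Lemma~\ref{lem:geometry}, a given ball meets only a bounded number of the sets $\mathcal R_k$, and for large $K$ it does not meet the support of $F_K$. Hence $u_K(\cdot,0)$ converges locally, with all derivatives, to a function $u_0\in C^\infty(\R^3)$ that does not depend on $\beta$.

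\emph{Step 3: the growth.} The function $\phi=(1+|\bar x|^{p'})^{\sigma/p'}$ satisfies
\[
a(\nabla\phi)=\sigma^{p-1}\phi^{p-1}(1+|\bar x|^{p'})^{1-p}(\bar x,0),\qquad\dv a(\nabla\phi)\le C\phi^{p-1}.
\]
Let $\phi_L=\phi$ for $|\bar x|\le L/2$, and extend it as a constant to the rest of $\X$. The kink contributes a negative measure to $\dv a(\nabla\phi_L)$. Thus $Ce^{Ct}\phi_L$ is a supersolution on $\X$. By \eqref{eq:data} and comparison,
\begin{equation}\label{eq:uniform}
|u_K|\le Ce^{Ct}\phi_L\quad\text{for all }K .
\end{equation}

\emph{Step 4: the limit.} By \eqref{eq:uniform} and the continuity estimates quoted in Section~\ref{sec:prelim}, a subsequence of $(u_K)$ converges locally uniformly in $\R^3\times[0,\infty)$. The limit $u$ has initial values $u_0$ and satisfies \eqref{eq:growth}. Formula \eqref{eq:chain}, with $V=0$ and with $\eta$ the $p$-th power of a cut-off function, bounds $\nabla u_K$ in $L^p(B\times(0,T))$ for every ball $B$ and every $T$. We may assume that $\nabla u_K\rightharpoonup\nabla u$ and $a(\nabla u_K)\rightharpoonup\Xi$ locally. Then $\partial_tb(u)=\dv\Xi$. Applying \eqref{eq:chain} to $u_K$ and to $u$, we obtain
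\[
\iint\varphi\,|\nabla u_K|^p\dx\dt\to\iint\varphi\,\langle\Xi,\nabla u\rangle\dx\dt
\]
for non-negative test functions $\varphi=\varphi_1(x)\varphi_2(t)$. Minty's monotonicity argument gives $\Xi=a(\nabla u)$. So $u$ is a weak solution of \eqref{eq:Cauchy}.

Finally, \eqref{eq:J} yields $J(u,t_\infty)=\beta$. Different values of $\beta\in[0,1/2]$ therefore give solutions that differ at the time $t_\infty<1$.
\end{proof}

All the errors in Step~1 were measured in $L^1$, so there is room for a small perturbation of the initial values. In bounded domains a gap between the data implies comparison \cite[Theorem 3.1]{ALP}. In the whole space, strict inequality at every point is not enough.

\begin{corollary}\label{cor:comparison}
Let $1<p<2$ and $n\ge3$. There are weak solutions $u$ and $v$ that satisfy \eqref{eq:growth} and have smooth initial values, such that $u(\cdot,0)<v(\cdot,0)$ everywhere in $\R^n$ but $u>v$ somewhere in $\R^n\times(0,1)$.
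\end{corollary}

\begin{proof}
Let $f=\delta e^{-|\bar x|^2}$, with $\delta>0$ so small that $2\int_{\R^2}f^{p-1}\,\mathrm d\bar x\le1/4$. Repeat the proof above with the initial mass $b(\widehat U_K-f)+F_K$. This gives a solution $u$ with initial values $u_0-f$ and $J(u,t_\infty)\ge1/4$. The solution $v(\bar x,x_3,t)=-u(\bar x,-x_3,t)$ has initial values $u_0+f$, and $J(v,t_\infty)\le-1/4$.
\end{proof}

\end{document}
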